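# The exact Hausdorff measure of three-dimensional loop-erased random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\beta$ be the growth exponent of loop-erased random walk (LERW) on $\mathbb Z^3$. We prove that on the scaling limit of LERW, the Hausdorff measure with gauge $t^\beta(\log\log(1/t))^{1-\beta/3}$ is a positive deterministic multiple of the natural occupation measure. We also determine both tails of the length of LERW. They are stretched exponential, with exponents $3/(3-\beta)$ and $1/(\beta-1)$.

## 1. Introduction

Let $\gamma_n$ be the loop erasure of simple random walk on $\mathbb Z^3$, started at $0$ and stopped on leaving $D_n=\{|y|<n\}$. Let $M_n$ be its number of steps. Then $\mathbb EM_n\asymp n^\beta$ for some $\beta\in(1,5/3]$ [S1, LS1]. Put
$$\mu_n=n^{-\beta}\sum_{y\in\gamma_n\cap D_n}\delta_{y/n}.$$
The pair $(\gamma_n/n,\mu_n)$ converges in law to a pair $(\mathcal K,\mu)$.

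**Previous results.** Kozma [Ko] constructed $\mathcal K$. Sapozhnikov and Shiraishi [SS] showed that it is a simple arc, and Cai, Li and Shiraishi [CLS] recently characterized its law. Li and Shiraishi [LS2] constructed $\mu$, and with Hernández-Torres [HLS] identified it with Minkowski content. To my knowledge, the best result on the Hausdorff measure of $\mathcal K$ is Shiraishi's theorem that $\dim_H\mathcal K=\beta$ [S2], and no exact gauge was known.

In the plane the corresponding problem was solved this year. OpenAI [O] found the exact gauge of $\mathrm{SLE}_\kappa$. Zhan identified the resulting measure with natural length [Z1] and found the sharp upper tail of natural length [Z2]. These proofs use the Loewner equation and conformal invariance.

For $M_n$, Shiraishi [S1] extended the planar results of Barlow and Masson [BM] by proving
$$\mathbb P(M_n\ge\lambda\,\mathbb EM_n)\le 2e^{-c\lambda},\qquad \mathbb P(M_n\le\lambda^{-1}\mathbb EM_n)\le C_\varepsilon e^{-c_\varepsilon\lambda^{1/\beta-\varepsilon}}.$$
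Cai, Li, Shiraishi and Xia [CLSX] recently proved exponential upper tails for box counts.

**New results.** Put
$$q=\frac3{3-\beta},\qquad \varphi(t)=t^\beta\big(\log\log(1/t)\big)^{1/q}\quad\text{for small }t.$$

**Theorem 1.** *There is a deterministic $c_0\in(0,\infty)$ such that, almost surely,*
$$\mathcal H^\varphi(\mathcal K\cap E)=c_0\,\mu(E)\qquad\text{for all Borel }E\subset\mathbb R^3.$$

Thus every nontrivial subarc of $\mathcal K$ has positive and finite $\mathcal H^\varphi$-measure, and this measure gives the natural parametrization.

**Theorem 2.** *There are $c,C\in(0,\infty)$ such that*
$$e^{-C\lambda^{q}}\le \mathbb P(M_n\ge\lambda n^\beta)\le Ce^{-c\lambda^{q}}\qquad(1\le\lambda\le cn^{3-\beta}),$$
$$e^{-C\lambda^{1/(\beta-1)}}\le \mathbb P(M_n\le\lambda^{-1} n^\beta)\le Ce^{-c\lambda^{1/(\beta-1)}}\qquad(1\le\lambda\le cn^{\beta-1}).$$

**Method.** The guiding idea comes from [Z2] and [O]. An unusually large occupation is decided at one mesoscopic scale. Finer scales are concentrated, and the optimal strategy is a *dense visit* to the cells at that scale. In three dimensions, visiting $m^3$ cells gains a factor $m^{3-\beta}$ at a cost $e^{-\Theta(m^3)}$, which gives $q$. A similar balance appears in critical percolation [Ki].

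We replace the stopped SLE martingale by negative association in the uniform spanning tree. This upgrades mere tightness to the sharp tail (Section 3). We replace the conformal Markov property by an insertion inequality (Section 5). That inequality gives both finiteness of the Hausdorff measure (Section 6) and constancy of its density (Section 7).

## 2. Notation and inputs

$B(x,r)$ and $\Lambda(x,r)$ denote closed Euclidean and sup-norm balls, intersected with $\mathbb Z^3$ in lattice statements. We write $\Lambda(r)=\Lambda(0,r)$. *Dyadic* means an integer power of $2$. The letter $V$ denotes a compact subset of $\{0<|x|<1\}$.

We use the Harnack inequality and standard bounds on the Green functions $G$ and $G_A$ freely [LL]. We also use the following known results.

**(A)** [LS2, Theorems 1.1–1.2; HLS; SS] The pair $(\gamma_n/n,\mu_n)$ converges in law to $(\mathcal K,\mu)$ for the Hausdorff and weak topologies. Almost surely $\mu$ is nonatomic with support $\mathcal K$, and $\mathcal K$ meets the unit sphere in one point.

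**(B)** [HLS, Theorem 1.4] For $x\in V$ and small $s$, $\mathbb P(\mathcal K\cap B(x,s)\ne\emptyset)\asymp_V s^{3-\beta}$. By (A) and a finite covering, the same holds for $\gamma_n/n$ when $n\ge n(s,V)$.

**(C)** [HLS, Theorem 1.8] Let $\gamma^\infty$ be the infinite LERW from $0$. The curves $t\mapsto r^{-1}\gamma^\infty(r^\beta t)$ converge in law, locally uniformly, to an unbounded continuous curve.

**(D)** [Ko, Lemma 4.6; SS, §3; for this form see LLS, §2.2] There are $c,C$ such that, for $1<u<v$, the following holds with probability at least $1-C(u/v)^8$. Given $\gamma^\infty$, an independent walk from any point of $\Lambda(u)$ leaves $\Lambda(v)$ without hitting $\gamma^\infty$ with probability at most $C(u/v)^c$.

**(E)** [FM; BLPS] Let $\mathcal U$ be the uniform spanning tree of $\mathbb Z^3$. It is generated by Wilson's algorithm rooted at infinity. In particular, the path $\gamma^y$ from $y$ to infinity, called the *future* of $y$, is an infinite LERW. The tree is negatively associated: $\mathbb E\prod f_i\le\prod\mathbb Ef_i$ for nonnegative increasing functions $f_i$ of disjoint finite edge sets.

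On edges inside $D_n$, the wired spanning tree of $D_n$ is stochastically dominated by $\mathcal U$. So we may assume that $\gamma_n$ is a path in $\mathcal U$, apart from its last step, which we ignore when using this coupling.

**(F)** [LL, Chapters 9 and 11] Let $A$ be finite, and let $\eta$ be a self-avoiding path with interior vertices in $A$ and endpoints outside $A$. Give a $k$-step walk the weight $6^{-k}$. Let $w_A(\eta)$ be the total weight of walks with interior in $A$ and loop erasure $\eta$. Then
$$w_A(\eta)=6^{-\operatorname{len}\eta}\det\big(G_A(y,y')\big)_{y,y'\in\eta\cap A}.$$
In particular $w_A$ is invariant under reversal. The same formula with $A=D_n$ gives the law of $\gamma_n$.

**(G)** [RT] Let $\mu$ be a finite measure, $E$ a Borel set, and $\overline d(y)=\limsup_{t\to0}\mu(B(y,t))/\varphi(t)$. If $\overline d\le\lambda$ on $E$, then $\mu(E)\le C\lambda\mathcal H^\varphi(E)$. If $\overline d\ge\lambda$ on $E$, then $\lambda\mathcal H^\varphi(E)\le C\mu(E)$.

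Finally we need the usual **tube estimate**. Let $x_0,\dots,x_k$ be a self-avoiding nearest-neighbour path in $r\mathbb Z^3$. A walk from $x_0$ *follows* it if it successively reaches each $\Lambda(x_i,r/20)$, staying on the way within sup-distance $r/10$ of $[x_{i-1},x_i]$. By the invariance principle and the Markov property, this has probability at least $e^{-Ck}$ for $r\ge r_0$. Any path in this tube from the part before $x_i$ to the part after $x_i$ meets $\Lambda(x_i,r)$.

## 3. Estimates for the spanning tree

In Sections 3 and 4, $r\ge1$ is dyadic and distances are in the sup norm.

Call $y$ an *$r$-trunk point* if $\mathcal U$ contains two paths from $y$ to distance $r$ that are disjoint except at $y$. Let $X_r(x)$ be the number of $r$-trunk points in $\Lambda(x,r)$, and put $Y_r=r^{-\beta}X_r(0)$.

Call $x$ *$(r,\varepsilon)$-fast* if $\mathcal U$ contains a path in $\Lambda(x,2r)$ from $\Lambda(x,r)$ to $\{|y-x|_\infty=2r\}$ with fewer than $\varepsilon r^\beta$ vertices. Put $p(\varepsilon)=\sup_r\mathbb P(0\text{ is }(r,\varepsilon)\text{-fast})$.

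Both $X_r(x)$ and the event that $x$ is fast are increasing in the edges of $\Lambda(x,2r)$. For $x\in r\mathbb Z^3$, these cubes split into 125 families of disjoint cubes. Hence (E) and Hölder's inequality give, for finite $F\subset r\mathbb Z^3$ and $t\ge0$,
$$\mathbb E\exp\Big(t r^{-\beta}\sum_{x\in F}X_r(x)\Big)\le\big(\mathbb Ee^{125tY_r}\big)^{|F|},\tag{1}$$
$$\mathbb P(\text{at least half of }F\text{ is fast})\le\big(2p(\varepsilon)^{1/250}\big)^{|F|}.\tag{2}$$
Moreover, if a path $\xi\subset\mathcal U$ of diameter greater than $4r$ meets $\Lambda(x,r)$ for all $x\in F$, then
$$\Big|\xi\cap\bigcup_{x\in F}\Lambda(x,2r)\Big|\ge\frac{\varepsilon r^\beta}{125}\,\#\{x\in F:\ x\text{ is not fast}\}.\tag{3}$$

**Lemma 3.** *The family $(Y_r)$ is tight, and $p(\varepsilon)\to0$ as $\varepsilon\to0$.*

*Proof.* It suffices to treat large $r$. We use Schramm's net argument [Sc]. Fix a large $k_0$. For $k_0\le k\le\log_2r$ put
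$$\mathcal N_k=2^{-k}r\mathbb Z^3\cap\Lambda((4+1/k)r),\qquad \mathcal T_k=\bigcup_{y\in\mathcal N_k}\gamma^y.$$
For $k>k_0$, apply (D) at each point of $\mathcal N_{k-1}$, with $u=4\cdot2^{-k}r$ and $v=2^{-k/2}r$. Except with probability $C2^{-k}$, the set $\mathcal T_{k-1}$ has the following property. A walk started within $2^{-k/4}r$ of $\mathcal N_k$ hits $\mathcal T_{k-1}$ before moving distance $3v$ with probability at least $1/2$.

Iterate this bound and use Wilson's algorithm. The probability that some $\gamma^y$, $y\in\mathcal N_k$, moves distance $2^{-k/4}r$ before joining $\mathcal T_{k-1}$ is at most
$$C2^{-k}+C2^{3k}\exp(-c2^{k/4}).$$
Both these probabilities and the distances $2^{-k/4}r$ are summable in $k$. So, with probability tending to $1$ as $k_0\to\infty$, uniformly in $r$, every $\gamma^y$ with $y\in\Lambda(4r)$ joins $\mathcal T_{k_0}$ before moving distance $r/10$.

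An $(r/8)$-trunk point lies on the future of a vertex at distance $r/8$ from it, since only one of its two paths can start towards its parent. On the above event, therefore, all $(r/8)$-trunk points of $\Lambda(2r)$ lie in $\mathcal T_{k_0}$. This is a union of $\ell$ futures, with $\ell$ independent of $r$.

For each of these futures, the time of its last visit to $\Lambda(2r)$, divided by $r^\beta$, is tight. Indeed, the rescaled exit time of $\Lambda(Lr)$ is tight by (C), and the underlying walk returns from outside $\Lambda(Lr)$ to $\Lambda(2r)$ with probability at most $C/L$. Hence $(Y_r)$ is tight.

A path witnessing that $0$ is fast contains a crossing of $\{5r/4\le|y|_\infty\le7r/4\}$. All vertices of this crossing are $(r/8)$-trunk points. Each future meets the crossing in a subpath, so one of these subpaths has diameter at least $r/(2\ell)-1$. By the equicontinuity in (C), the probability that such a subpath has fewer than $\varepsilon r^\beta$ vertices tends to $0$ with $\varepsilon$, uniformly in large $r$. ∎

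**Proposition 4.** *Let $L_n$ be the largest number of vertices of a path of $\mathcal U$ inside $\Lambda(n)$. For all $r$, $n$ and $\lambda\ge0$,*
$$\mathbb P(Y_r\ge\lambda)\le Ce^{-c\lambda^q},\qquad \mathbb P(L_n\ge\lambda n^\beta)\le Ce^{-c\lambda^q}.$$

*Proof.* For dyadic $1\le m\le r$, every $r$-trunk point is an $(r/m)$-trunk point. So $X_r(0)\le\sum_xX_{r/m}(x)$, summed over $x\in(r/m)\mathbb Z^3\cap\Lambda(r)$. By (1),
$$\mathbb Ee^{tY_r}\le\big(\mathbb E\exp(125\,t\,m^{-\beta}Y_{r/m})\big)^{(2m+1)^3}.\tag{4}$$

We first show by induction on $r$ that $\mathbb Ee^{Y_r/a}\le2$ for a suitable constant $a\ge1$. For $r<256$ this holds when $a$ is large, since $Y_r\le27r^{3-\beta}$. Suppose it holds for $r/256$. Use (4) with $m=256$, so that $125m^{-\beta}\le1/2$. Cauchy–Schwarz gives, for any $K$,
$$\mathbb Ee^{Y_r/a}\le\Big(e^{K/a}+\sqrt{2\,\mathbb P(Y_{r/256}>K)}\Big)^{513^3}.$$
By tightness we can choose first $K$ and then $a$, independently of $r$, so that the right side is at most $2$. This closes the induction.

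Now (4) with $t=m^\beta/(125a)$ gives
$$\mathbb P(Y_r\ge\lambda)\le\exp\big(19m^3-\lambda m^\beta/(125a)\big).$$
We may assume $5000a\le\lambda\le27r^{3-\beta}$. Take the largest dyadic $m$ with $m^{3-\beta}\le\lambda/(5000a)$. Then $1\le m\le r$, and the first bound follows.

Next let $y$ be an interior vertex of a path in $\Lambda(n)$. Let $r$ be the largest dyadic number not exceeding the distance from $y$ to the nearer endpoint. Then $y$ is an $r$-trunk point within $2r$ of an endpoint. Therefore
$$L_n\le2+C\sum_{r\le2n}\ \max_{x\in r\mathbb Z^3\cap\Lambda(3n)}X_r(x).$$
For $\lambda\ge1$, all the maxima are at most $\lambda r^\beta(2n/r)$, except with probability
$$\sum_{r\le 2n}C(2n/r)^3e^{-c(2\lambda n/r)^q}\le Ce^{-c'\lambda^q}.$$
Since $\beta>1$, these bounds sum to at most $C\lambda n^\beta$. ∎

*Remark.* In particular, $0$ is an $r$-trunk point with probability at most $Cr^{\beta-3}$. This removes the $\varepsilon$ from the upper bound on the diameter of the past in [LLS, Theorem 1.1].

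The next lemma transfers local estimates to the cubes visited by $\gamma_n$. It uses a greedy lattice animal bound, as in [Mar]. For $r\le n/20$ put
$$\Gamma_r=\{x\in r\mathbb Z^3:\gamma_n\cap\Lambda(x,r)\ne\emptyset\}.$$
This set is connected in $r\mathbb Z^3$, contains $0$, and has at least $n/(4r)$ points. Let $\alpha=1/375$.

**Lemma 5.** *Suppose each $x\in r\mathbb Z^3$ is marked on an increasing event of the edges in $\Lambda(x,2r)$, of probability at most $p\in(0,1]$. Put*
$$\Delta=\sup_\Gamma\big(\#\{\text{marked }x\in\Gamma\}-10p^\alpha|\Gamma|\big)_+,$$
*the supremum being over finite connected $\Gamma\ni0$. Then $\mathbb P(\Delta\ge t)\le2\cdot5^{-t}$ for $t>0$. Moreover, for $r\le n/20$,*
$$\mathbb E\,\#\{\text{marked }x\in\Gamma_r\}\le Cp^\alpha(n/r)^\beta.\tag{5}$$

*Proof.* Put $\ell=p^{-\alpha}/10$. If $\Delta\ge t$, then some $\Gamma$ has $k\ge t$ marked points and $|\Gamma|<k\ell$. In particular $\ell>1$. A depth-first tour of $\Gamma$ orders these points so that $\sum_i|x_i-x_{i-1}|_1\le2k\ell r$, where $x_0=0$. The number of such sequences is at most
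$$e^{2k}\Big(\sum_{y\in\mathbb Z^3}e^{-|y|_1/\ell}\Big)^k\le(200\ell^3)^k.$$
Any $k$ distinct points are all marked with probability at most $p^{k/125}=(10\ell)^{-3k}$. Summing $5^{-k}$ over $k\ge t$ proves the first claim.

Apply this claim to the fast points, with $\varepsilon$ fixed so small that we can take $10p^\alpha=1/2$. By (3),
$$M_n\ge cr^\beta\big(|\Gamma_r|/2-\Delta_{\rm fast}\big).\tag{6}$$
Thus $\mathbb E|\Gamma_r|\le C(n/r)^\beta$.

For general marks, the left side of (5) is therefore at most $Cp^\alpha(n/r)^\beta+C$. This suffices if $p^\alpha(n/r)^\beta\ge1$. Otherwise use the trivial bound $Cp(n/r)^3\le C\big(p^\alpha(n/r)^\beta\big)^3$. ∎

## 4. Proof of Theorem 2

*Upper bounds.* The first follows from $M_n\le L_n$. For the second, (6) and Lemma 5 give
$$\mathbb P\big(M_n\le c\,n^\beta(n/r)^{1-\beta}\big)\le Ce^{-cn/r}.$$
For large $\lambda$, take $n/r$ to be of the order of a small multiple of $\lambda^{1/(\beta-1)}$. Bounded $\lambda$ is covered by the constant $C$.

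*A long path.* Let $r_0\le r\le n/20$ and $F=r\mathbb Z^3\cap[0,n/2]^3$. Take a path in $r\mathbb Z^3$ from $0$ that runs through $F$ layer by layer and then goes straight out of $D_n$. The walk follows it with probability at least $e^{-C|F|}$, and then $F\subset\Gamma_r$.

Fix $\varepsilon$ so small that the right side of (2) is at most half this probability. By (3),
$$\mathbb P\big(M_n\ge c\,n^\beta(n/r)^{3-\beta}\big)\ge e^{-C(n/r)^3}.$$
Take $n/r$ of the order of a large multiple of $\lambda^{1/(3-\beta)}$.

*A short path.* The walk follows the straight path $x_i=(ir,0,0)$, $0\le i\le k=\lceil n/r\rceil+1$, with probability at least $e^{-Ck}$. Every vertex of $\gamma_n$ is an $r$-trunk point, except on an initial and a final segment that lie within $2r$ of the endpoints. So on this event
$$M_n\le\sum_iX_r(x_i)+L'+L'',$$
where $L'$ and $L''$ are the translates of $L_{4r}$ to $0$ and $(n,0,0)$.

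By (1) and Proposition 4, the right side exceeds $Kkr^\beta$ with probability at most $Ce^{(C-cK)k}$. Fixing $K$ large gives
$$\mathbb P\big(M_n\le Cn^\beta(n/r)^{1-\beta}\big)\ge e^{-Cn/r}.$$
Take $n/r$ of the order of a large multiple of $\lambda^{1/(\beta-1)}$. In both constructions the stated range of $\lambda$ ensures $r\ge r_0$. ∎

## 5. An insertion inequality

### 5.1 Resampling in a ball

Suppose $\gamma_n$ meets a ball $B\subset D_n\setminus\{0\}$ of large radius $R$, centred at a lattice point. Let $z$ and $z'$ be its first and last points in $B$. Let $\eta$ be the *middle piece* of $\gamma_n$, from $z$ to $z'$. Let $A$ be $D_n$ minus the two *outer pieces*, which include $z$ and $z'$. Then $A\supset B\setminus\{z,z'\}$.

If $z\ne z'$, then (F) and the Schur complement formula show that, given the outer pieces, $\eta$ has law
$$w_A(\eta)/H,\qquad H=\sum_{\eta:z\to z'}w_A(\eta).\tag{7}$$
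Here $H$ is the total weight of walks from $z$ to $z'$ with interior in $A$.

In Lemmas 6, 7 and 9 we translate so that $B=B(0,R)$. Then $|z|,|z'|\in(R-1,R]$.

Let $100\le h\le R/20$. Run a walk $S$ from $z$ until the first time $\tau\ge1$ at which it is outside $A\cap B(z,h)$. Put $e(z)=\mathbb P(S_\tau\in A)$, and define $e(z')$ in the same way. The next lemma is a version for balls of a familiar estimate; compare [Mas].

**Lemma 6.** *If $|z-z'|>8$, then $\mathbb P(|S_\tau|\le R-h/6)\ge c\,e(z)$.*

*Proof.* Put
$$t(y)=-\frac{(y-z)\cdot z}{h|z|},\qquad \varrho(y)=\frac{|y-z|}h,\qquad \psi=t+t^2-\frac{\varrho^2}3.$$
The polynomial $\psi$ is discrete harmonic. Up to time $\tau$ we have $|t|\le\varrho\le1.1$, so $\psi\le3$. Also
$$|y|^2=|z|^2-2|z|ht+h^2\varrho^2.\tag{8}$$

Suppose $S_\tau\notin A$. Then $|S_\tau|>|z|-1$, so (8) gives $t\le1/h+\varrho^2/30$. It follows that $\psi\le3/h$ if $t\ge0$. If $t<0$, then $\psi\le0$ directly.

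Suppose $S_\tau\in A$, so that $\varrho>1$. If $t\le1/4$, then $\psi\le-1/48$. If $t>1/4$, then (8) gives $|S_\tau|\le R-h/6$.

Let $e_{\rm in}=\mathbb P(S_\tau\in A,\ t(S_\tau)>1/4)$. Optional stopping yields
$$0\le3e_{\rm in}-\frac{e(z)-e_{\rm in}}{48}+\frac3h.$$
It remains to show that $e_{\rm in}\ge c/h$. Take eight inward steps from $z$ along the axis of its largest coordinate in absolute value. These steps stay in $A$ and end at a point where $\psi\ge4/h$. Optional stopping from that point gives $e_{\rm in}\ge6^{-8}/(3h)$. ∎

**Lemma 7.** *For $L\ge2$, given the outer pieces, $\eta$ leaves $B(0,LR)$ with probability at most $C/L$.*

*Proof.* If $z=z'$ there is nothing to prove. Walks from $z$ to $z'$ that leave $B(0,LR)$ have total weight at most $C/(LR)$. If $0<|z-z'|\le8$, a path of bounded length joins $z$ to $z'$ in $B$. Then $H\ge c$, and we are done.

Otherwise take $h=R/20$. Split a walk at its first exit from $B(z,h)$ and at the first exit of its reversal from $B(z',h)$. This shows that the walks in $A$ leaving $B(0,LR)$ have weight at most $Ce(z)e(z')/(LR)$.

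On the other hand, $G_{B(0,R-1)}(y,y')\ge c/R$ when $|y|,|y'|\le R-h/6$. So Lemma 6 gives $H\ge ce(z)e(z')/R$. ∎

### 5.2 A reference measure

Let $N$ be dyadic. Put
$$I=\{|y_1|<3N,\ |y_2|,|y_3|\le N\},\qquad P_\pm=\{y_1=\pm3N,\ |y_2|,|y_3|\le N\}.$$
Let $\mathcal Z$ be the set of self-avoiding paths $\zeta$ from $P_+$ to $P_-$ with interior in $I$ whose first coordinate satisfies
$$\zeta_1(j)\le\zeta_1(i)+N\qquad\text{for all }i<j.\tag{9}$$
Define a measure $\rho_N$ on subsets of $\Lambda(N)$ by
$$\rho_N(\Psi)=\frac1N\sum_{\zeta\in\mathcal Z}w_I(\zeta)\,\Psi(\zeta\cap\Lambda(N)).$$
We call $\Psi$ *symmetric* if it is invariant under the symmetries of the cube.

For dyadic $m\ge8$, call a set *$m$-dense* if it meets $\Lambda(y,N/m)$ for every $y\in(N/m)\mathbb Z^3\cap\Lambda(N/4)$. This property is symmetric.

**Lemma 8.** *If $N\ge r_0m$, then $\rho_N(m\text{-dense})\ge e^{-Cm^3}$.*

*Proof.* Take a path in $(N/m)\mathbb Z^3$ that starts at $y_0=(4N,N/4,N/4)$ and goes straight to $\Lambda(N/4)$. Let it run through that cube layer by layer with nonincreasing first coordinate, and then go straight to $\{y_1=-4N\}$. A walk from $y_0$ follows it with probability at least $e^{-Cm^3}$.

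Stop the walk on hitting $\{y_1=-3N\}$, and let $\omega$ be its part from the last visit to $\{y_1=3N\}$ onwards. On the tube event, $\omega$ has interior in $I$, and its loop erasure lies in $\mathcal Z$ and is $m$-dense. The probability of any given $\omega$ is at most its weight times $G(y_0,\omega(0))\le C/N$. ∎

**Lemma 9.** *Let $R=10N$, $\delta\le1/100$ and $h=\delta N\ge100$. Suppose $|z-z'|\ge10h$. Then, for symmetric $\Psi\ge0$,*
$$\mathbb E\big[\Psi(\eta\cap\Lambda(N));\ \eta\subset B(0,2R)\ \big|\ \text{outer pieces}\big]\ge c\delta^C\rho_N(\Psi).$$

*Proof.* **Two corridors.** Let $v$ be the unit vector along $z'/|z'|-z/|z|$. Then $z\cdot v\le-4h$ and $z'\cdot v\ge4h$. By symmetry we may assume $v_1\ge|v_2|,|v_3|$. Put
$$W_\pm=\{y\in A\cap B(0,2R):\ \pm y\cdot v>0,\ |y|_\infty>2N\}.$$
These sets are disjoint, and $W_\pm$ meets $I\cup P_+\cup P_-$ exactly where $\pm y_1>2N$.

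Consider the region $\Omega=\{|y|\le R-1,\ y\cdot v<0,\ |y|_\infty>2N\}$, whose lattice points lie in $W_-$. An inward exit point $y$ in Lemma 6 is at distance at least $h/7$ from $\Omega^c$. Every $b\in P_-$ is at distance at least $N/2$ from $\Omega^c$.

Such points $y$ and $b$ are joined in $\Omega$ by a Harnack chain of $O(\log(1/\delta))$ balls. Indeed, the sphere and the plane meet orthogonally. So we can move away from both with geometrically growing radii until the radius is of order $N$. A bounded number of further balls then reaches $b$.

Hence $G_{W_-}(y,b)\ge c\delta^C/N$. By Lemma 6, the walks from $b$ to $z$ through $W_-$ have total weight at least $c\delta^Ce(z)/N$. The same holds with $P_+$, $W_+$ and $z'$.

**Attaching $z$.** Take a walk from $P_+$ to $P_-$ with interior in $I$ and loop erasure $\zeta\in\mathcal Z$. Append a walk to $z$ through $W_-$. The two parts can be recovered by splitting at the first visit to $P_-$.

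The new loop erasure $\xi$ follows $\zeta$ up to a vertex of $W_-$ and afterwards stays in $W_-\cup\{z\}$. By (9), $\xi\cap\Lambda(N)=\zeta\cap\Lambda(N)$. Also by (9), every vertex of $\xi$ in $W_+$ precedes every vertex of $\xi$ in $\Lambda(N)$.

Let $\Xi$ be the set of self-avoiding paths from $P_+$ to $z$ with interior in $I\cup W_-$ that have this ordering property. We have shown that
$$\sum_{\xi\in\Xi}w_{I\cup W_-}(\xi)\,\Psi(\xi\cap\Lambda(N))\ge c\delta^Ce(z)\rho_N(\Psi).$$

**Attaching $z'$.** By (F), reversing each $\xi$ leaves this sum unchanged. Take a walk from $z$ to $P_+$ with interior in $I\cup W_-$ whose loop erasure is the reversal of some $\xi\in\Xi$. Append a walk to $z'$ through $W_+$. The parts can be recovered by splitting at the first visit to $P_+$.

By the ordering property, the new loop erasure has the same trace in $\Lambda(N)$ as $\xi$. Therefore
$$\sum_{\eta\subset B(0,2R)}w_A(\eta)\,\Psi(\eta\cap\Lambda(N))\ge c\delta^Ce(z)e(z')\rho_N(\Psi)/N.$$
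The splitting used in Lemma 7 gives $H\le Ce(z)e(z')/h$. Now apply (7). ∎

### 5.3 The inequality

From now on $n$ and $s$ are dyadic and $N=ns$. Fix $V$, and let $\mathcal G_s$ be the set of $x\in s\mathbb Z^3$ within sup-distance $s$ of $V$. Constants may depend on $V$, and $s$ is small in terms of $V$. Write
$$\gamma_{n,x}=(\gamma_n-nx)\cap\Lambda(N).$$

**Proposition 10.** *Let $\delta\le1/100$, $x\in\mathcal G_s$ and $n\ge n(s,\delta,V)$. Let $\Phi\in[0,1]$ be a function of the set $\gamma_n\setminus B(nx,N/\delta)$, and let $\Psi\ge0$ be symmetric. Then*
$$\mathbb E[\Phi\,\Psi(\gamma_{n,x})]\ge c\delta^C\rho_N(\Psi)\Big(\mathbb E[\Phi;\gamma_{n,x}\ne\emptyset]-C\delta^{1/3}s^{3-\beta}\Big)_+.$$

*Proof.* Decompose $\gamma_n$ with respect to $B=B(nx,10N)$, and put $h=\delta N$. Let $\mathcal E$ be the event that $\gamma_n$ meets $B$, that $|z-z'|\ge10h$, and that $\eta\subset B(nx,N/\delta)$.

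Whenever $\eta\subset B(nx,N/\delta)$, the value of $\Phi$ is a fixed function of the outer pieces. So Lemma 9 gives
$$\mathbb E[\Phi\,\Psi(\gamma_{n,x})]\ge c\delta^C\rho_N(\Psi)\,\mathbb E[\Phi;\mathcal E].$$
It remains to bound $\mathbb P(\gamma_{n,x}\ne\emptyset,\ \mathcal E^c)$.

By (B) and Lemma 7, the probability that $\gamma_n$ meets $B$ and $\eta$ leaves $B(nx,N/\delta)$ is at most $C\delta s^{3-\beta}$.

Suppose instead that $\gamma_{n,x}\neq\emptyset$ and $|z-z'|<10h$. Then $z$ and $z'$ lie together in one of $C\delta^{-2}$ fixed balls of radius $12h$ centred next to $\partial B$. The middle piece for that small ball contains $\eta$, so it reaches distance $8N$ from the centre of the small ball. Apply (B) and Lemma 7 to each small ball. The probability of this case is at most
$$C\delta^{-2}\cdot(\delta s)^{3-\beta}\cdot\delta=C\delta^{2-\beta}s^{3-\beta}.$$
Finally, $2-\beta\ge1/3$. ∎

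## 6. The two measures are comparable

Put $\nu=\mathcal H^\varphi(\mathcal K\cap\cdot)$.

**Proposition 11.** *Almost surely, $c\mu\le\nu\le C\mu$ on $V$.*

### The lower bound

For $x\in\mathcal G_s$ let $Q_x=x+(-s,s)^3$. Every vertex of $\gamma_n$ in $\Lambda(nx,N)$ is an $N$-trunk point. Apply (5) with $r=N$, marking a point when $X_N>\lambda N^\beta$ there, and let $n\to\infty$. By Proposition 4 and (A),
$$\mathbb E\,\#\{x\in\mathcal G_s:\mu(Q_x)>\lambda s^\beta\}\le Cs^{-\beta}e^{-c\lambda^q}\qquad(\lambda\ge0).\tag{10}$$

For $y\in V$, the ball $B(y,s/4)$ lies in some $Q_x$. Integrating (10) therefore gives
$$\mathbb E\,\mu\{y\in V:\mu(B(y,s/4))>\lambda s^\beta\}\le Ce^{-c\lambda^q}.$$
Take $s=2^{-k}$ and $\lambda=K(\log k)^{1/q}$ with $K$ large. The bounds are summable in $k$. By Borel–Cantelli, almost surely $\overline d(y)\le C$ for $\mu$-almost every $y\in V$. Then (G) gives $\nu\ge c\mu$ on $V$.

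### The upper bound

By (G), it suffices to find $c_*>0$ such that, for each small $t_0>0$, the set
$$\mathcal B=\{y\in\mathcal K\cap V:\ \mu(B(y,t))<c_*\varphi(t)\text{ for all }t<t_0\}$$
is almost surely $\mathcal H^\varphi$-null.

**Scales.** Let $m$ be large and dyadic, and put $\delta=m^{-9}$. By Lemma 8, the factor $c\delta^C\rho_N(m\text{-dense})$ in Proposition 10 is at least $e^{-C_1m^3}$ for large $N$. Put
$$J=\lceil e^{2C_1m^3}\rceil,\qquad s_j=m^{-13j}\quad(1\le j\le J).$$
Since $\log\log(1/s_J)\le Cm^3$,
$$\varphi(7s_j)\le Cm^{3-\beta}s_j^\beta\qquad(j\le J).\tag{11}$$
Below, $n$ is large in terms of $m$, and the constants depend on neither.

We call $x\in\mathcal G_{s_j}$ a point of generation $j$. It is:

- *hit* if $\gamma_{n,x}\ne\emptyset$, at scale $s=s_j$;
- *dense* if $\gamma_{n,x}$ is $m$-dense;
- *thin* if it is dense and $\mu_n(\Lambda(x,s_j/2))<\kappa m^{3-\beta}s_j^\beta$;
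- *fresh* if no dense point $x'$ of a generation $i<j$ satisfies $|x-x'|_\infty\le s_i$.

**Thin points are rare.** Put $\kappa=\varepsilon/2000$ and $N=ns_j$. If $x$ is thin, then by (3) at least half of the points of $(N/m)\mathbb Z^3\cap\Lambda(nx,N/4)$ are $(N/m,\varepsilon)$-fast. This is an increasing event of the edges in $\Lambda(nx,N)$. By (2) and (5), we can fix $\varepsilon$, independently of $m$, so that
$$s_j^\beta\,\mathbb E\,\#\{\text{thin points of generation }j\}\le Ce^{-3C_1m^3}.\tag{12}$$

**Some generation has few fresh points.** In generation $j$, put
$$u_j=s_j^\beta\,\mathbb E\#\{\text{fresh hit points}\},\qquad d_j=s_j^\beta\,\mathbb E\#\{\text{fresh dense points}\}.$$
For $j\ge2$, call $x$ *interior* if $B(x,2s_j/\delta)$ meets none of the coordinate planes of the grid $(s_{j-1}/m)\mathbb Z^3$. In generation 1, call every point interior. There are at most $Cm^{-3}s_j^{-3}$ points that are not interior. By (B), they contribute at most $Cm^{-3}$ to $u_j$.

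Let $x$ be interior. After rescaling by $1/n$, each cube used to test density in an earlier generation either contains $B(x,2s_j/\delta)$ or misses it. A path from $0$ that enters $B(x,s_j/\delta)$ also visits the surrounding shell. So the freshness of $x$ is determined by $\gamma_n\setminus B(nx,ns_j/\delta)$.

Apply Proposition 10 with $\Phi$ the indicator that $x$ is fresh, and sum over interior $x$. Since $\delta^{1/3}=m^{-3}$,
$$d_j\ge e^{-C_1m^3}(u_j-Cm^{-3}).\tag{13}$$

The cubes $\Lambda(x,s_j/2)$ of fresh dense points are disjoint for different generations. Within a generation they overlap at most eightfold. Unless $x$ is thin, its cube has $\mu_n$-mass at least $\kappa s_j^\beta$. Hence (12) gives
$$\sum_{j\le J}d_j\le8\kappa^{-1}n^{-\beta}\mathbb EM_n+CJe^{-3C_1m^3}\le C.$$
By (13) and the choice of $J$, there is a deterministic $j=j(n,m)\le J$ with
$$u_j\le Cm^{-3}.\tag{14}$$

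**The cover.** Take the cubes $\Lambda(x,2s_j)$ for the fresh hit points of this generation. Add the cubes $\Lambda(x',2s_i)$ for the thin points of all generations $i\le J$. Let $Z_{n,m}$ be the sum of $\varphi(\text{diameter})$ over these cubes. By (11), (12) and (14),
$$\mathbb EZ_{n,m}\le Cm^{3-\beta}\big(m^{-3}+Je^{-3C_1m^3}\big)\le Cm^{-\beta}.$$

Realize the convergence in (A) almost surely, and take $m$ so large that $5s_1<t_0$. We claim that the cubes cover $\mathcal B$ for all large $n$.

Let $y\in\mathcal B$, and let $x$ be a nearest point of $s_j\mathbb Z^3$. For large $n$, uniformly in $y$ and $j\le J$, the point $x$ is hit. If $x$ is fresh, then $y$ is covered. Otherwise $y\in\Lambda(x',2s_i)$ for a dense point $x'$ of a generation $i<j$.

Suppose this $x'$ is not thin. Weak convergence, applied to finitely many closed cubes, gives for large $n$
$$\mu(B(y,5s_i))\ge\mu(\Lambda(x',s_i/2))\ge\tfrac12\kappa m^{3-\beta}s_i^\beta\ge c_*\varphi(5s_i).$$
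By (11), the constant $c_*>0$ can be chosen independently of $m$ and $t_0$. This contradicts $y\in\mathcal B$. So $x'$ is thin, and $y$ is covered.

By Fatou's lemma, $\liminf_m\liminf_nZ_{n,m}=0$ almost surely. The diameters of the cubes tend to $0$ as $m\to\infty$. Thus $\mathcal H^\varphi(\mathcal B)=0$. ∎

## 7. The density is constant

We now prove Theorem 1. At small scales, the density $d\nu/d\mu$ can be predicted from outside a small ball. Proposition 10 lets us insert in that ball a piece whose law does not depend on the outside. This forces the prediction to be constant.

**Step 1: a limiting reference law.** Let $\mathcal A_N$ be the family of subsets of $\Lambda(N)$ having at most $N^\beta/\varepsilon_0$ points, of which at least $\varepsilon_0N^\beta$ lie in $\Lambda(N/2)$. We claim that, for some $\varepsilon_0>0$, we have $\rho_N(\mathcal A_N)\ge c$ for all large $N$.

By the lower bound in (B), we can fix $x$, $\delta$ and $s$ so that the bracket in Proposition 10, with $\Phi=1$, is bounded below for large $n$. That proposition then gives
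$$\rho_N(8\text{-dense, not in }\mathcal A_N)\le C\,\mathbb P(\gamma_{n,x}\text{ is 8-dense, not in }\mathcal A_N)\le C\big(p(8^\beta\varepsilon_0)+\mathbb P(Y_N>1/\varepsilon_0)\big).$$
The claim follows from Lemmas 3 and 8.

Let $O=(-1,1)^3$. Normalize $\rho_N|_{\mathcal A_N}$ to be a probability measure. Send each set $F$ to the measure $N^{-\beta}\sum_{y\in F}\delta_{y/N}$ restricted to $O$. The resulting laws live on the vaguely compact set
$$\{\sigma:\ \sigma([-\tfrac12,\tfrac12]^3)\ge\varepsilon_0,\ \sigma(O)\le1/\varepsilon_0\}.$$
They therefore converge along some dyadic sequence $N_k$ to a law $\widehat\rho$ on this set.

**Step 2: insertion in the limit.** For $x\in\mathcal G_s$, let $\sigma_x=s^{-\beta}\mu(x+s\,\cdot)|_O$. Let $\mu^x$ be the restriction of $\mu$ to the open set $B(x,s/\delta)^c$. Restriction to an open set is continuous for the vague topology.

Let $n=N_k/s\to\infty$ in Proposition 10. For continuous $[0,1]$-valued $\Phi$ and $\Psi$, with $\Psi$ symmetric, we obtain
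$$\mathbb E[\Phi(\mu^x)\Psi(\sigma_x)]\ge c\delta^C\widehat\rho(\Psi)\Big(\mathbb E[\Phi(\mu^x);\mu(Q_x)>0]-C\delta^{1/3}s^{3-\beta}\Big)_+.\tag{15}$$
Here we used that, under almost sure convergence, $\mu(Q_x)>0$ forces $\gamma_{n,x}\ne\emptyset$ for large $n$.

The inequality extends to Borel $\Phi$ and $\Psi$. To see this, approximate $\Phi$ in $L^1$ of the law of $\mu^x$, and approximate $\Psi$ in $L^1$ of the symmetrized sum of $\widehat\rho$ and the law of $\sigma_x$.

**Step 3: identification.** Apply Proposition 11 on a compact neighbourhood $V'\subset\{0<|x|<1\}$ of $V$. It gives $\nu=f\mu$ on $V'$ with $c\le f\le C_2$. Hausdorff measure is a Borel function of a compact set, and $\mathcal K=\operatorname{supp}\mu$. So, by differentiation of measures, we may take $f=f(\mu,y)$ jointly Borel.

For a nonzero finite measure $\sigma$ on $O$, put
$$\vartheta(\sigma)=\min\{C_2,\ \mathcal H^\varphi(\operatorname{supp}\sigma)/\sigma(O)\},$$
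with the support taken in $O$. This function is symmetric. Since $\varphi(st)/\varphi(t)\to s^\beta$ as $t\to0$, dilation by $s$ multiplies $\mathcal H^\varphi$ by $s^\beta$. Hence $\vartheta(\sigma_x)=\nu(Q_x)/\mu(Q_x)$ whenever $\mu(Q_x)>0$.

Let $c_0$ be a median of $\vartheta$ under $\widehat\rho$. Put
$$\Psi_\pm(\sigma)=\mathbf 1\{\sigma(O)\ge\varepsilon_0,\ \pm(\vartheta(\sigma)-c_0)\ge0\}.$$
Then $\widehat\rho(\Psi_\pm)\ge1/2$.

Fix $\varepsilon_1>0$. Choose a function $g(\mu,y)$ with values in $[0,C_2]$, Lipschitz for the Prokhorov and Euclidean metrics, such that
$$\mathbb E\int_{V'}|f-g|\,d\mu\le\varepsilon_1.$$
Put $g_x=g(\mu^x,x)$. Since $\mu$ is nonatomic, $\sup_x\mu(B(x,s/\delta))\to0$ as $s\to0$ with $\delta$ fixed. The cubes $Q_x$ overlap at most eightfold. So dominated convergence gives
$$\limsup_{s\to0}\ \mathbb E\sum_{x\in\mathcal G_s}\int_{Q_x}|f-g_x|\,d\mu\le8\varepsilon_1.\tag{16}$$

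On the other hand,
$$\int_{Q_x}|f-g_x|\,d\mu\ge|\nu(Q_x)-g_x\mu(Q_x)|\ge\varepsilon_0s^\beta\big[(g_x-c_0)_+\Psi_-(\sigma_x)+(c_0-g_x)_+\Psi_+(\sigma_x)\big].$$
Apply (15) to the two terms, with $\Phi=(g_x-c_0)_+/C_2$ and $\Phi=(c_0-g_x)_+/C_2$. Sum over the $O(s^{-3})$ points of $\mathcal G_s$ and use (16). This gives
$$\limsup_{s\to0}\ s^\beta\sum_{x\in\mathcal G_s}\mathbb E\big[|g_x-c_0|;\ \mu(Q_x)>0\big]\le C\big(\delta^{-C}\varepsilon_1+\delta^{1/3}\big).$$

By (10), $\mathbb E\sum_x\mu(Q_x)^2\le Cs^\beta$. Apply Cauchy–Schwarz to $\mathbb E\sum_x\mu(Q_x)|g_x-c_0|$ and use (16) once more. We obtain
$$\mathbb E\int_V|f-c_0|\,d\mu\le8\varepsilon_1+C\big(\delta^{-C}\varepsilon_1+\delta^{1/3}\big)^{1/2}.$$
Let $\varepsilon_1\to0$ and then $\delta\to0$. Thus $\nu=c_0\mu$ on $V$ almost surely.

Finally, let $V$ increase through closed annuli to $\{0<|x|<1\}$. Each annulus has positive $\mu$-measure. So the constant $c_0$ is the same for all of them, and it is positive and finite by Proposition 11. The rest of $\mathcal K$ consists of its two endpoints, which are null for both measures. This proves Theorem 1. ∎

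## References

- [BM] M. Barlow, R. Masson, *Exponential tail bounds for loop-erased random walk in two dimensions*, Ann. Probab. 38 (2010).
- [BLPS] I. Benjamini, R. Lyons, Y. Peres, O. Schramm, *Uniform spanning forests*, Ann. Probab. 29 (2001).
- [CLS] G. Cai, X. Li, D. Shiraishi, *Characterization and scaling limit of three-dimensional loop-erased random walk and random-walk loop-catchers*, arXiv:2610.12047.
- [CLSX] G. Cai, X. Li, D. Shiraishi, A. Xia, *The boosted loop-erased random walk*, arXiv:2610.32821.
- [FM] T. Feder, M. Mihail, *Balanced matroids*, Proc. 24th STOC (1992).
- [HLS] S. Hernández-Torres, X. Li, D. Shiraishi, *Sharp one-point estimates and Minkowski content for the scaling limit of three-dimensional loop-erased random walk*, arXiv:2403.07256.
- [Ki] D. Kiss, *Large deviation bounds for the volume of the largest cluster in 2D critical percolation*, Electron. Commun. Probab. 19 (2014).
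- [Ko] G. Kozma, *The scaling limit of loop-erased random walk in three dimensions*, Acta Math. 199 (2007).
- [LL] G. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
- [LLS] X. Li, R. Liu, D. Shiraishi, *Tail exponents of the three-dimensional uniform spanning tree and Abelian sandpile*, arXiv:2605.19419.
- [LS1] X. Li, D. Shiraishi, *One-point function estimates for loop-erased random walk in three dimensions*, Electron. J. Probab. 24 (2019).
- [LS2] X. Li, D. Shiraishi, *Convergence of three-dimensional loop-erased random walk in the natural parametrization*, arXiv:1811.11685.
- [Mar] J. Martin, *Linear growth for greedy lattice animals*, Stochastic Process. Appl. 98 (2002).
- [Mas] R. Masson, *The growth exponent for planar loop-erased random walk*, Electron. J. Probab. 14 (2009).
- [O] OpenAI, *An explicit exact Hausdorff gauge for SLE*, preprint, September 2026, github.com/openai/math.
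- [RT] C. A. Rogers, S. J. Taylor, *Functions continuous and singular with respect to a Hausdorff measure*, Mathematika 8 (1961).
- [SS] A. Sapozhnikov, D. Shiraishi, *On Brownian motion, simple paths, and loops*, Probab. Theory Related Fields 172 (2018).
- [Sc] O. Schramm, *Scaling limits of loop-erased random walks and uniform spanning trees*, Israel J. Math. 118 (2000).
- [S1] D. Shiraishi, *Growth exponent for loop-erased random walk in three dimensions*, Ann. Probab. 46 (2018).
- [S2] D. Shiraishi, *Hausdorff dimension of the scaling limit of loop-erased random walk in three dimensions*, Ann. Inst. Henri Poincaré Probab. Stat. 55 (2019).
- [Z1] D. Zhan, *An exact Hausdorff measure as natural length for SLE*, arXiv:2610.15066.
- [Z2] D. Zhan, *Exponential integrability of SLE Minkowski content*, arXiv:2611.34878.
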